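\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PR}{\mathrm{P}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\title{Periodic simplices need not be dense in divisible convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension at least four, we construct a divisible convex set with a maximal properly embedded triangle which is not a limit of periodic triangles and lies in no periodic higher-rank slice. From dimension six on, properly embedded triangles can even cover an open subset of a non-symmetric irreducible divisible convex set.
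\end{abstract}

\maketitle

\section{Introduction}

Closed convex projective manifolds have much in common with closed Riemannian manifolds of non-positive curvature, and this paper is about their flats. General background can be found in \cite{survey}. Throughout, $V=\R^{d+1}$. An open set $\Omega\subset\PR(V)$ is \emph{properly convex} if it is the projectivisation of an open convex cone containing no line, and $\Aut(\Omega)$ denotes its group of projective automorphisms. If a discrete subgroup $\Gamma\subset\Aut(\Omega)$ has compact quotient, then $\Gamma$ \emph{divides} $\Omega$, and $\Omega$ is \emph{divisible}.

\subsection{Simplices and slices}

The set $\Omega$ is \emph{reducible} if its cone is a non-trivial direct sum of cones. An irreducible divisible convex set is either \emph{symmetric}, that is, homogeneous under a semi-simple Lie group, or has a discrete automorphism group \cite{CD2}.

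A \emph{slice} of $\Omega$ is a non-empty intersection of $\Omega$ with a projective subspace. A slice which is an open simplex is called a \emph{properly embedded simplex}. These simplices play the role of flats. For instance, a divisible convex set contains no properly embedded triangle exactly when the groups dividing it are Gromov-hyperbolic \cite{CD1}.

\begin{defi}
Let $\Omega$ be divided by $\Gamma$. A slice is \emph{periodic} if its stabiliser in $\Gamma$ acts cocompactly on it. A periodic slice is \emph{higher-rank} if it has dimension at least $2$ and is either reducible, or symmetric of real rank at least $2$.
\end{defi}

The terminology is justified by Zimmer's rigidity theorem \cite{Zimmer}, by which all other periodic slices of dimension at least $2$ have rank one. Periodic simplices of dimension at least $2$ are higher-rank.

For irreducible divisible convex sets of dimension $3$, Benoist \cite[Th.\,1.1]{CD4} proved that every properly embedded triangle is periodic. The triangles then project to the tori and Klein bottles of the JSJ decomposition of the quotient.

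\subsection{Triangles in higher dimensions}

It is a basic problem to determine what remains of Benoist's theorem when $d\geq4$; see the introduction of \cite{Bobb}. Triangles themselves need not be periodic, since a periodic cone over an ellipsoid contains uncountably many of them. The natural questions are therefore the following.
\begin{itemize}
\item Does every properly embedded triangle lie in a periodic higher-rank slice, or at least in a bounded neighbourhood of one?
\item Is every properly embedded simplex of the largest possible dimension a limit of periodic ones?
\end{itemize}
To our knowledge, both questions were open. We answer them in the negative.

\begin{thm}\label{thm:main}
For every $d\geq4$, there exist a non-symmetric irreducible divisible convex set $\Omega\subset\PR(\R^{d+1})$ and a properly embedded triangle $T\subset\Omega$ such that:
\begin{enumerate}
\item the stabiliser of $T$ in $\Aut(\Omega)$ is finite;
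\item the closure of the union of all periodic higher-rank slices meets $T$ in a nowhere dense subset of $T$;
\item $T$ lies in no bounded neighbourhood, for the Hilbert metric, of a periodic higher-rank slice;
\item $T$ lies in no larger properly embedded simplex, and if $d=4$ then $\Omega$ has no properly embedded simplex of dimension greater than $2$.
\end{enumerate}
\end{thm}

By Benoist's theorem, the bound $d\geq4$ is optimal.

\begin{cor}
There is a $4$-dimensional irreducible divisible convex set in which the periodic simplices are not dense among the properly embedded simplices of maximal dimension.
\end{cor}

In slightly larger dimensions, the periodic part can be a very thin subset of the union of all simplices.

\begin{thm}\label{thm:open}
For all $k\geq2$ and $d\geq2k+2$, there exists a non-symmetric irreducible divisible convex set $\Omega\subset\PR(\R^{d+1})$ whose properly embedded $k$-simplices cover a non-empty open set, while its periodic higher-rank slices are contained in a locally finite union of hyperplane slices.
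\end{thm}

Earlier results pointed in the opposite direction. Bobb \cite{Bobb} proved that properly embedded simplices of codimension $1$ in irreducible divisible convex sets of dimension $d\geq3$ are periodic. Islam--Zimmer \cite{IZ} proved that maximal simplices of dimension at least $2$ are periodic when $\Gamma$ is hyperbolic relative to virtually abelian subgroups of rank at least $2$. In the examples of Blayac--Viaggi \cite{BV}, every triangle lies in a periodic cone over an ellipsoid. On the Riemannian side, Schroeder \cite{Schroeder} showed that finitely many closed higher-rank submanifolds contain all the flats of a closed real-analytic $4$-manifold of non-positive curvature.

Our examples extend the construction of Blayac--Viaggi \cite{BV}, which builds on \cite{GT,Kapovich}. They double a hyperbolic manifold with disjoint acute corners, bulge it along its facets, blow up the corners into boundary components, and double again. We allow the corners to cross orthogonally. Orthogonal configurations were used in a similar spirit by Abresch--Schroeder \cite{AS} for Riemannian blow-ups, and by Bobb \cite{BobbCusp} for commuting bendings. We obtain convexity from a criterion of Koszul \cite{Koszul}, which is also the basis of the deformation theory in \cite{CLT}.

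The triangle $T$ comes from six corners arranged along a right-angled hexagon. They give six elements of $\Gamma$, each commuting with the next, and the vertices of $T$ are the attracting fixed points of three of them. Compare the quasi-flats that cycles in the defining graph produce in right-angled Artin groups \cite{BKS}.

\subsection{Organisation of the paper}

Section~\ref{sec:reminders} gathers the known results that we use.

Section~\ref{sec:polyhedra} produces hyperbolic polyhedra with prescribed patterns of acute corners (Proposition~\ref{prop:polyhedra}).

Section~\ref{sec:blowup} turns each such polyhedron into a divisible convex set (Proposition~\ref{prop:convex}), and Section~\ref{sec:blocks} locates its periodic higher-rank slices (Proposition~\ref{prop:periodic}).

Theorems~\ref{thm:main} and \ref{thm:open} are deduced in Section~\ref{sec:proofs}.

\section{Reminders on convex sets and affine manifolds}\label{sec:reminders}

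\subsection{The Hilbert metric}

Let $C\subset V$ be an open convex cone containing no line, and let $\Omega=\PR(C)$. The Hilbert metric $d_\Omega$ is proper and $\Aut(\Omega)$-invariant. If $\xi,\eta\in C$ and $a>1$ are such that $a\xi-\eta$ and $a\eta-\xi$ belong to $\overline C$, then
\begin{equation}\label{eq:hilbert}
d_\Omega([\xi],[\eta])\leq\log a.
\end{equation}
The next fact follows from the lower semi-continuity of the extension of $d_\Omega$ to $\overline\Omega$; see \cite[Fact\,2.1]{Blayac}.

\begin{fact}\label{fact:extremal}
If two sequences of $\Omega$ stay at bounded distance from each other, and one converges to an extremal point of $\overline\Omega$, then the other has the same limit.
\end{fact}

\subsection{Higher-rank divisible convex sets}

\begin{fact}\label{fact:higher}
Let $S$ be a properly convex open set divided by a torsion-free group $\Delta$.
\begin{enumerate}
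\item If $S$ is reducible, then some finite-index subgroup of $\Delta$ has non-trivial centre {\rm(\cite{Vey}, \cite[Cor.\,2.13]{CD3})}.
\item If $S$ is irreducible and symmetric of real rank at least $2$, then its periodic simplices of dimension at least $2$ have dense union {\rm(\cite[Lem.\,8.3]{Mostow})}.
\end{enumerate}
\end{fact}

In the second point, we use that the maximal flats of the symmetric space $S$ are properly embedded simplices.

\subsection{Koszul's criterion}

We write $\nabla$ for the flat connection of an affine manifold. Thus $\nabla df$ is the Hessian of $f$ in affine charts.

\begin{fact}\label{fact:koszul}
Let $M$ be a closed connected affine manifold. Suppose that $M$ carries a closed Lipschitz $1$-form $\alpha$ such that $\nabla\alpha$ is almost everywhere bounded below by a Riemannian metric. Then the developing map of $M$ is a diffeomorphism onto an open convex set containing no line.
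\end{fact}

\begin{proof}
For smooth $\alpha$, this is Koszul's theorem \cite{Koszul}. In general, write $\alpha=\alpha_1+df$, where $\alpha_1$ is smooth and closed and $f$ is $\mathcal C^{1,1}$. Take a finite partition of unity $(\psi_j)_j$ subordinate to affine charts. Let $f_{j,\eta}$ be the mollification of $f$ at scale $\eta$ in the $j$-th chart, and put $f_\eta=\sum_j\psi_jf_{j,\eta}$. As $\eta\to0$, we have $f_{j,\eta}\to f$ in the $\mathcal C^1$ topology. Since $\sum_j\psi_j=1$, it follows that
\[\nabla(\alpha_1+df_\eta)=\sum_j\psi_j\,(\nabla\alpha_1+\nabla df_{j,\eta})+o(1)\]
uniformly. Each bracket differs by $o(1)$ from a mollification of $\nabla\alpha$. Hence the smooth case applies to $\alpha_1+df_\eta$ for small $\eta$.
\end{proof}

\section{Hyperbolic polyhedra with acute corners}\label{sec:polyhedra}

Let $\tau=(1+\sqrt5)/2$, let $\mathcal O=\Z[\tau]$ and let $L=\mathcal O^{d+1}\subset V$. We equip $V$ with the Lorentzian form
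\[q(\xi)=\langle\xi,\xi\rangle=-\tau\xi_0^2+\xi_1^2+\dots+\xi_d^2,\]
whose Galois conjugate is positive definite. The hyperbolic space $\HH^d$ is the sheet of $\{q=-1\}$ on which $\xi_0>0$. For an integer $N\geq3$, the isometries of $\HH^d$ which preserve $L$ and act trivially on $L/NL$ form a torsion-free cocompact lattice $G(N)$. Two spacelike vectors $n,n'$ are \emph{ultraparallel} if $\langle n,n'\rangle^2>q(n)q(n')$.

\begin{defi}\label{def:admissible}
Let $P\subset\HH^d$ be a closed convex polyhedron with non-empty interior and a locally finite family of facets. Suppose that each facet is labelled by an \emph{index} in $\{1,\dots,r\}$ and a \emph{sign} in $\{+,-\}$. Let $\Lambda$ be a torsion-free discrete group of isometries which acts cocompactly on $P$ and preserves the labels. The pair $(P,\Lambda)$ is \emph{admissible} if any two distinct facets which intersect
\begin{itemize}
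\item either have different indices and are orthogonal,
\item or have the same index, opposite signs, and a dihedral angle less than $\pi/2$.
\end{itemize}
In the second case, their intersection is an \emph{acute corner}, and their normal vectors span its \emph{normal plane}.
\end{defi}

We now prescribe finitely many acute corners. Consider spacelike vectors $e_1,\dots,e_r$ and $\nu_1,\dots,\nu_\ell$ of $L$, a map $i:\{1,\dots,\ell\}\to\{1,\dots,r\}$ and a compact convex set $\Pi\subset\HH^d$ such that:
\begin{itemize}
\item the $e_i$ are orthogonal to each other, to all the $\nu_s$, and to $\Pi$;
\item for $s\neq t$, either $\nu_s$ and $\nu_t$ are ultraparallel, or they are orthogonal and $i(s)\neq i(t)$;
\item the functions $\langle\cdot,\nu_s\rangle$ are non-negative on $\Pi$, and are all positive at some $p_0\in\Pi$.
\end{itemize}

\begin{prop}\label{prop:polyhedra}
There is an admissible pair $(P,\Lambda)$ with $\Pi\subset P$ and the following property. The acute corners through a point $p\in\Pi$ correspond to the integers $s$ such that $\langle p,\nu_s\rangle=0$. The corner associated with $s$ has normal plane $\R\nu_s\oplus\R e_{i(s)}$, and $e_{i(s)}$ is normal to its facet of sign $+$.
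\end{prop}

We cut $\HH^d$ along a periodic family of hyperplanes, whose intersections are controlled by congruences as in \cite{Millson,CharneyDavis}. Two non-orthogonal hyperplanes which meet always create obtuse angles. The units of $\mathcal O$ will force two further hyperplanes through their intersection, and these subdivide the obtuse angles.

\begin{proof}
{\bf First step:} We choose finitely many labelled vectors.

For each $s$, writing $e=e_{i(s)}$, set
\[\Sigma_s=\{e,\ \nu_s+\tau e,\ \nu_s,\ \nu_s-e\}.\]
Give these vectors the index $i(s)$ and the signs $+,-,+,-$, in this order. Their orthogonal lines cut the plane $\R\nu_s\oplus\R e$ into eight acute sectors, each bounded by two lines of opposite signs. Moreover, any two elements of $\Sigma_s$ form a basis of $\mathcal O\nu_s\oplus\mathcal Oe$, because $1$, $\tau$ and $1+\tau=\tau^2$ are units.

Let $\Sigma$ consist of all these vectors and all the $e_i$, where $e_i$ has label $(i,+)$. After multiplying the $\nu_s$ by a large integer, we may assume that the elements of $\Sigma_s\smallsetminus\{e_{i(s)}\}$ are ultraparallel to those of $\Sigma_t\smallsetminus\{e_{i(t)}\}$ whenever $\nu_s$ and $\nu_t$ are ultraparallel. Consider a subset of $\Sigma$ with no ultraparallel pair. Its vectors of different indices are orthogonal. If it has several vectors of a given index, then they all belong to a single $\Sigma_s$.

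{\bf Second step:} We define a periodic arrangement.

For $n\in\Sigma$, call $h\in L$ a vector \emph{of type} $n$ if $h\in n+NL$ and $q(h)=q(n)$. Let $\mathcal H$ be the $G(N)$-invariant family of all the corresponding hyperplanes $h^\perp\cap\HH^d$.

Only finitely many $h\in L$ with $q(h)\in q(\Sigma)$ are orthogonal to some point of a given compact subset of $\HH^d$, since such vectors and their Galois conjugates are bounded. Hence $\mathcal H$ is locally finite. Also, for large $N$, a vector of type $n$ which is orthogonal to a point of $\Pi$ equals $n$.

Suppose that $h$ and $h'$, of types $n$ and $n'$, are orthogonal to the same point $p\in\HH^d$. The number $\langle h,h'\rangle-\langle n,n'\rangle$ belongs to $N\mathcal O$. By the Cauchy--Schwarz inequality, applied in $p^\perp$ and to the conjugate form, both of its real embeddings are bounded in terms of $\Sigma$ alone. So, for large $N$,
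\begin{equation}\label{eq:gram}
\langle h,h'\rangle=\langle n,n'\rangle.
\end{equation}
In particular, $n$ and $n'$ are not ultraparallel. If $n=n'$, then $h=h'$. If $n\neq n'$, then $h$ and $h'$ are linearly independent. Thus each hyperplane of $\mathcal H$ has a unique type, whose label it inherits.

If $n\neq n'$ both lie in $\Sigma_s$, then any $n''\in\Sigma_s$ can be written $an+bn'$ with $a,b\in\mathcal O$. By \eqref{eq:gram}, the vector $ah+bh'$ has type $n''$, and it is orthogonal to $p$. Consequently there are zero, one or four hyperplanes of each index through $p$. When there are four, they form a labelled isometric copy of some $\Sigma_s$. Hyperplanes of different indices through $p$ are orthogonal.

{\bf Third step:} We choose a chamber.

Let $P$ be the closure of the component of $\HH^d\smallsetminus\bigcup\mathcal H$ which one enters from $p_0$ in the direction $e_1+\dots+e_r$. Its stabiliser $\Lambda$ in $G(N)$ acts cocompactly on it, as $\mathcal H$ is locally finite. The local description above shows that $(P,\Lambda)$ is admissible.

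The hyperplanes of $\mathcal H$ which meet $\Pi$ have the form $n^\perp$ with $n\in\Sigma$, and $\langle\cdot,n\rangle$ is non-negative on both $\Pi$ and $P$. Hence $\Pi\subset P$. The hyperplanes through $p\in\Pi$ are those orthogonal to the $e_i$, and to the elements of the sets $\Sigma_s$ with $\langle p,\nu_s\rangle=0$. For such an $s$, the sector on which all of $\Sigma_s$ is non-negative has inward normals $e_{i(s)}$ and $\nu_s-e_{i(s)}$. This gives the required corners.
\end{proof}

\section{Blowing up the acute corners}\label{sec:blowup}

Fix an admissible pair $(P,\Lambda)$, and let $\widehat P=\R_{>0}P\subset V$. The acute corners have finitely many angles $\theta$. Choose $\kappa>1$ such that all of them satisfy
\begin{equation}\label{eq:kappa}
(1+\kappa)^2\cos^2\theta>4\kappa.
\end{equation}
We will assemble $4^r$ copies of $\widehat P$ into an affine manifold without boundary.

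\subsection{The annulus of an acute sector}\label{sec:annulus}

We start with the planar model, a form of the blow-up of \cite{BV}. Let $W$ be a closed sector of angle $\theta<\pi/2$ in a Euclidean plane, with inward unit normals $n_+$ and $n_-$, and assume \eqref{eq:kappa}. Set
\[R_\pm\xi=\xi-(1+\kappa)\langle\xi,n_\pm\rangle n_\pm\qquad\text{and}\qquad g=R_+R_-.\]

\begin{lemma}\label{lem:sector}
The map $g$ has real eigenvalues $\lambda>\mu>1$, and $n_+$ is not an eigenvector. There are linear coordinates $(x,y)$ in which $g(x,y)=(\lambda x,\mu y)$, and in which the sectors $g^mW$ and $g^mR_+W$, for $m\in\Z$, tile the quadrant $\{x>0,\ y>0\}$ once their vertex is removed.
\end{lemma}

\begin{proof}
We have $\det g=\kappa^2$ and $\tr g=(1+\kappa)^2\cos^2\theta-2\kappa>2\kappa$, so the eigenvalues are positive and distinct. The characteristic polynomial takes the value $(1+\kappa)^2\sin^2\theta>0$ at $1$. As $\kappa>1$, both eigenvalues exceed $1$. In the basis $(n_+,n_-)$, the second coordinate of $gn_+$ is $(1+\kappa)\cos\theta\neq0$.

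Let $f_\pm$ be the unit vector of $W$ orthogonal to $n_\pm$. In the basis $(f_+,n_+)$, we have $f_-=(\cos\theta,\sin\theta)$ and $gf_-=R_+f_-=(\cos\theta,-\kappa\sin\theta)$. Thus $W\cup R_+W$ is the convex sector spanned by the independent vectors $f_-$ and $gf_-$. These lie in the same open quadrant between the eigenlines of $g$, and the sector they span is a fundamental domain for $g$ in that quadrant.
\end{proof}

Define a \emph{folding map} $\pi:\{x>0\}\to W$ by
\[\pi=g^{-m}\ \text{ on } g^mW,\qquad \pi=R_+^{-1}g^{-m}\ \text{ on } g^mR_+W,\qquad \pi(x,-y)=\pi(x,y),\qquad \pi(x,0)=0.\]
It descends to the affine annulus $A=\{x>0\}/\langle g\rangle$. We call $\{y=0\}/\langle g\rangle$ the \emph{core circle} of $A$.

\begin{lemma}\label{lem:fold}
The map $\pi:A\to W$ is continuous and proper, and $|\pi|^2$ is locally $\mathcal C^{1,1}$.
\end{lemma}

\begin{proof}
The formulas agree on common rays, because $R_\pm$ fixes $f_\pm$. The difference $|R_\pm\xi|^2-|\xi|^2$ is a multiple of $\langle\xi,n_\pm\rangle^2$, so $|\pi|^2$ is $\mathcal C^1$ across these rays. When one approaches the core circle, $m$ tends to $+\infty$, and the linear maps defining $\pi$ tend to $0$. So do $\pi$ and the first and second derivatives of $|\pi|^2$. This proves the regularity statements.

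In the fundamental domain $\{1\leq x\leq\lambda\}$, we have $m\leq0$ for large $|y|$. There, $|\pi(x,y)|$ is at least a constant multiple of $|y|$. Hence $\pi$ is proper.
\end{proof}

\subsection{The affine manifold}\label{sec:manifold}

Let $p\in\widehat P$. For each index $i$, let $V_i$ be the span of the normals to the facets of index $i$ through $p$, and let $V_0=(V_1\oplus\dots\oplus V_r)^\perp$. Near $p$, the cone $\widehat P$ coincides with an orthogonal sum $V_0\oplus W_1\oplus\dots\oplus W_r$, where $W_i\subset V_i$ is a point, a half-line or an acute sector. In each case we define an affine manifold $E_i$ and a proper map $\pi_i:E_i\to W_i$. This map has four \emph{sheets} over the interior of $W_i$ in $V_i$, named by the pairs $(a,b)\in\{0,1\}^2$.
\begin{itemize}
\item If $W_i=\{0\}$, then $E_i=\{0,1\}^2$.
\item If $W_i=\R_{\geq0}n$, for a facet of sign $\pm$, then $E_i$ consists of two copies of $\R n$, named by $b$. We set $\pi_i(tn)=tn$ for $t\geq0$ (sheet $a=0$), and $\pi_i(tn)=\kappa^{\mp1}|t|n$ for $t\leq0$ (sheet $a=1$).
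\item If $W_i$ is a sector, let $n_\pm$ be the normal to its facet of sign $\pm$. Then $E_i$ is the annulus $A$ with its folding map. The sectors $W_i$ and $R_+W_i$ give the sheets $(0,0)$ and $(1,0)$. Their images under $y\mapsto-y$ give the sheets $(0,1)$ and $(1,1)$.
\end{itemize}
The \emph{local model} over a small neighbourhood $U$ of $p$ in $\widehat P$ is the preimage of $U$ under
\[V_0\times E_1\times\dots\times E_r\longrightarrow V,\qquad(w,z_1,\dots,z_r)\longmapsto w+\sum_i\pi_i(z_i).\]

These models are compatible. Indeed, the two sectors adjacent to $W$ in Lemma~\ref{lem:sector} are $R_+W$ and $g^{-1}R_+W=R_-^{-1}W$. Hence, over a neighbourhood of a non-zero point of the side of sign $\pm$ of $W$, the annulus is the product of that side with the half-line model of sign $\pm$. Over interior points of $W_i$, each $\pi_i$ is a trivial affine covering. It follows that, over a neighbourhood of any $p'\in U$, the models at $p$ and $p'$ are related by a unique homeomorphism respecting the projections and the names of the sheets. This homeomorphism is linear in charts, and it preserves the annulus factors attached to the acute corners through $p'$.

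By uniqueness, the local models glue to an affine manifold $E$ with linear changes of charts, equipped with a proper map $\pi:E\to\widehat P$. The group $\Lambda\times\R_{>0}$, where the second factor acts by homotheties, acts on $E$, and $\pi$ is equivariant. The \emph{base sheet} is the copy of the interior of $\widehat P$ whose name is $(0,0)$ for every index.

Let $E'$ be the component of $\Lambda\backslash E$ containing the image of the base sheet. Then $M=E'/2^{\Z}$ is a closed affine manifold, and $E'/\R_{>0}$ is a closed projective manifold of dimension $d$.

\subsection{Convexity}

\begin{prop}\label{prop:convex}
The developing map identifies the universal cover of $E'$ with an open convex cone $C\subset V$ containing no line. The holonomy group $\Gamma\subset\mathrm{GL}(V)$ acts freely, properly and cocompactly on $\Omega=\PR(C)$, with quotient $E'/\R_{>0}$.
\end{prop}

The Lorentzian form provides a convex function on $E$, which degenerates only in the directions of the annuli along their core circles. A suitable volume density makes up for the missing directions.

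\begin{proof}
It suffices to apply Fact~\ref{fact:koszul} to $M$. The image of the developing map is then a cone, since this map commutes with homotheties, and the other assertions follow.

For $z\in E$, let $K_z\subset T_zE$ be the sum of the tangent planes to the annulus factors attached to the acute corners through $\pi(z)$.

{\bf First step:} We pull back the hyperbolic convex function.

The function $c=-\frac12\log(-q)$ has positive definite Hessian on $\R_{>0}\HH^d$. In a local model,
\[c\circ\pi=-\tfrac12\log\Big(-q(w)-\sum_i|\pi_i(z_i)|^2\Big).\]
This is locally $\mathcal C^{1,1}$ by Lemma~\ref{lem:fold}. Its differential descends to a closed Lipschitz $1$-form $\alpha_0$ on $M$.

Fix $z\in E$, and work in the model at $\pi(z)$. Write tangent vectors as $\xi=\xi'+\xi''$, where $\xi''$ is tangent to the annulus factors and $\xi'$ to the other factors. Near almost every point, $\pi$ is linear and block diagonal. The blocks acting on $\xi'$ are invertible and take finitely many values. So there is $a>0$ such that, almost everywhere near $z$,
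\begin{equation}\label{eq:alpha}
\nabla\alpha_0(\xi,\xi)=\nabla dc\,(d\pi(\xi),d\pi(\xi))\geq a|\xi'|^2.
\end{equation}

{\bf Second step:} We find a smooth closed $1$-form $\beta$ on $M$ such that $\nabla\beta$ is positive definite on every $K_z$.

On an annulus with eigenvalues $\lambda$ and $\mu=\lambda^{\sigma}$, consider the density $e^{\phi}\,dx\,dy$, where
\[\phi(x,y)=-(1+\sigma)\log x+y^2x^{-2\sigma}.\]
It is $g$-invariant, and the Hessian of $\phi$ is positive definite along $y=0$.

On a local model, take the product of these densities on the annulus factors and of constant densities on the other factors. Multiply it by a smooth compactly supported cut-off $\chi_0(w)\prod_i\chi_i(z_i)$, whose factors are non-negative and satisfy $\chi_0(p)>0$ and $\chi_i=1$ near the compact set $\pi_i^{-1}(0)$. Small local models embed in $M$. By compactness, some finite sum $\omega$ of such densities is positive everywhere on $M$.

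In an affine chart, write $\omega=e^{\Phi}\,d\xi$. The form $\beta=d\Phi$ does not depend on the chart. Restrict $e^\Phi$ to the affine subspace through $z$ with direction $K_z$. Near $z$, every cut-off is constant on this subspace. The restriction is therefore a non-empty finite sum of functions $e^{\Phi_j}$, where each $\Phi_j$ has positive definite Hessian at $z$. On this subspace, the Cauchy--Schwarz inequality gives
\[\nabla d\Phi\geq\sum_je^{\Phi_j-\Phi}\,\nabla d\Phi_j.\]
Thus $\nabla\beta$ is positive definite on $K_z$.

{\bf Third step:} We combine the two forms.

By the second step and continuity, there are $b,b'>0$ such that $\nabla\beta(\xi,\xi)\geq b|\xi''|^2-b'|\xi'|^2$ near $z$. With \eqref{eq:alpha}, this shows that $\nabla(\alpha_0+\delta\beta)$ is uniformly positive definite near $z$ whenever $0<\delta<a/b'$. As $M$ is compact, one value of $\delta$ works everywhere.
\end{proof}

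\section{Locating the periodic higher-rank slices}\label{sec:blocks}

We keep the notation of Section~\ref{sec:blowup}. The group $\Gamma$ is torsion-free, since it acts freely on the convex set $\Omega$. Let $Q=\Lambda\backslash P$, and let $\rho:\Omega\to Q$ be the map induced by $\pi$.

For each index $i$, the points of $E'/\R_{>0}$ lying over acute corners of index $i$ form a closed embedded totally geodesic hypersurface. The components of its preimage in $\Omega$ are hyperplane slices, which we call \emph{blocks}. The family of all blocks is locally finite. This section is devoted to the following statement.

\begin{prop}\label{prop:periodic}
Every periodic higher-rank slice of $\Omega$ is contained in the union of the blocks.
\end{prop}

\subsection{Meridians}

Let $z\in C$, and let $J$ be the set of indices of the acute corners through $\rho([z])$. A chart of the local model extends to linear coordinates $(w,(x_j,y_j)_{j\in J})$ on $V$, where $w$ now gathers $V_0$ and the one-dimensional factors. We call them \emph{standard coordinates at} $z$. They satisfy $x_j(z)>0=y_j(z)$. Let $v_j$ and $u_j$ be the basis vectors corresponding to $x_j$ and $y_j$.

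Take the component of the local model containing the image of $z$, and replace each annulus by the half-plane $\{x_j>0\}$ which covers it. By lifting paths, one sees that the resulting open subset of $V$ is a component of the preimage of the model in $C$. In particular, $\Gamma$ contains the \emph{meridians} $g_j$, for $j\in J$, which act by
\[(x_j,y_j)\longmapsto(\lambda_jx_j,\mu_jy_j)\]
and fix the other coordinates. The fibre of $\rho$ through $[z]$ has a component obtained by letting the $x_j$ vary in $\R_{>0}$. The stabiliser of this component in $\Gamma$ is $\langle g_j: j\in J\rangle\simeq\Z^J$.

\begin{lemma}\label{lem:meridian}
For each $j\in J$:
\begin{enumerate}
\item $x_j$ is positive on $C$, and $v_j$ spans an extremal ray of $\overline C$;
\item a linear form which is non-negative on $C$ and vanishes at $v_j$ also vanishes at $u_j$;
\item if $m_j\neq0$, then $y_j$ vanishes on every eigenvector of $\prod_{i\in J}g_i^{m_i}$ which lies in $\overline C$;
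\item every extremal point of $\overline\Omega$ in the hyperplane $\{y_j=0\}$ is fixed by $g_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $j$ from $x,y,v,u,g,\lambda,\mu$.

(1) For $\xi\in\overline C$, the vector $x(\xi)v=\lim_{m\to\infty}\lambda^{-m}g^m\xi$ lies in $\overline C$. Taking $\xi=z$ gives $v\in\overline C$. As $\overline C$ contains no line, $x$ is non-negative on $\overline C$, hence positive on $C$. Suppose that $v=\xi+\eta$ with $\xi,\eta\in\overline C$. Then $\lambda^mg^{-m}\xi$ stays in the compact set $\overline C\cap(v-\overline C)$, which forces $\xi\in\R v$.

(2) Let $f$ be such a form. For small $\epsilon>0$ we have $z\pm\epsilon u\in C$, so that
\[0\leq f\big(g^m(z\pm\epsilon u)\big)=f(z)\pm\epsilon\mu^mf(u)\]
for all $m$. Hence $f(u)=0$.

(3) Exchanging the sheets $(a,0)$ and $(a,1)$ of index $j$ defines an affine involution of $\Lambda\backslash E$ which fixes the image of $z$. Its lift fixing $z$ is the linear map $y\mapsto-y$, which therefore preserves $C$. If $\xi\in\overline C$ and $x(\xi)=0$, then $y(\xi)u=\lim_{m\to\infty}\mu^{-m}g^m\xi$ lies in $\overline C$. So does its opposite, whence $y(\xi)=0$. An eigenvector in $\overline C$ with $y\neq0$ would thus have $x\neq0$. Its eigenvalue would equal both $\lambda^{m_j}$ and $\mu^{m_j}$, which is impossible.

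(4) If $\xi\in\overline C$ and $y(\xi)=0$, then $\xi=x(\xi)v+\lim_{m\to\infty}g^{-m}\xi$. Both terms lie in $\overline C$, and in distinct eigenspaces of $g$. If $\xi$ spans an extremal ray, one of them vanishes.
\end{proof}

\subsection{A negatively curved space}

Collapsing the core circles of the annuli turns $\Omega$ into a hyperbolic space with infinite branching.

\begin{lemma}\label{lem:cat}
The set $X$ of connected components of fibres of $\rho$ carries a $\Gamma$-invariant complete $\mathrm{CAT}(-1)$ metric, for which the $\Gamma$-orbits are discrete. Every element of $\Gamma$ either fixes a point of $X$ or translates a unique geodesic line.
\end{lemma}

\begin{proof}
Choose a finite geodesic triangulation of $Q$ compatible with its faces, for instance by subdividing a $\Lambda$-invariant Voronoi decomposition of $P$. The local models show that $X\to Q$ is a covering over each open face of $Q$. Lifting the simplices makes $X$ a hyperbolic polyhedral complex with finitely many shapes. It is therefore a complete geodesic space \cite[Th.\,I.7.50]{BH}.

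Let $[z]\in\Omega$, suppose that $p=\rho([z])$ lies on $k$ acute corners, and let $\epsilon$ be small. The component $O$ of $[z]$ in $\rho^{-1}(B(p,\epsilon))$ is a union of components of fibres. Its image in $X$ is made of copies of $B(p,\epsilon)$, glued isometrically along faces. There is one copy for each choice of a half-line in every one-dimensional factor and of a sector in every half-plane $\{x_j>0\}$.

After the collapse, the sectors of such a half-plane form two bi-infinite chains which share only their vertex. Hence the image of $O$ is the $\epsilon$-ball about the vertex in the hyperbolic cone over the spherical join
\[\mathbb S^{d-2k-1}*Y*\dots*Y,\]
with $k$ factors $Y$, each a disjoint union of two real lines. This join is $\mathrm{CAT}(1)$, so $X$ is locally $\mathrm{CAT}(-1)$ \cite[II.3.14--15]{BH}. The ball contains a single point over $p$, so the orbits are discrete.

The space $X$ is simply connected. Indeed, subdivide a loop into paths each contained in such a ball, and lift the subdivision points to $\Omega$. Two consecutive lifts can be joined within the corresponding connected open set $O$. This gives a loop in $\Omega$, whose image is homotopic to the original loop because the balls are contractible. As $\Omega$ is contractible, the claim follows.

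By the Cartan--Hadamard theorem \cite[Th.\,II.4.1]{BH}, the space $X$ is $\mathrm{CAT}(-1)$. Finally, a cellular isometry of a connected complex with finitely many shapes attains its minimal displacement \cite{Bridson}. In a $\mathrm{CAT}(-1)$ space, this gives the stated alternative.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:periodic}}

Let $S$ be a periodic higher-rank slice. The union of the blocks is closed, so by Fact~\ref{fact:higher}(2) we may assume that $S$ is reducible. By Fact~\ref{fact:higher}(1), it is divided by a subgroup $\Delta\subset\Gamma$ with a central element $\gamma\neq1$.

We claim that some $h\in\Delta\smallsetminus\{1\}$ fixes a point of $X$ and has a centraliser of finite index in $\Delta$. If $\gamma$ fixes a point, take $h=\gamma$. Otherwise, $\Delta$ acts on the axis of $\gamma$ as a discrete group of translations. The group $\Delta$ is not cyclic, being the fundamental group of a closed aspherical manifold of dimension at least $2$. So the kernel of this action contains some $h\neq1$. All the $\Delta$-conjugates of $h$ fix the axis pointwise, and hence lie in one group $\langle g_j:j\in J\rangle$. Only finitely many elements of this group have the same eigenvalues as $h$. This proves the claim.

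The centraliser of $h$ in $\Delta$ acts cocompactly on $S$, so $h$ has bounded displacement on $S$. By Fact~\ref{fact:extremal}, applied in $S$, it fixes every extremal point of $\overline S$. Write $h=\prod_{i\in J}g_i^{m_i}$, and choose $j$ with $m_j\neq0$. By Lemma~\ref{lem:meridian}(3), the extremal points of $\overline S$ lie in $\{y_j=0\}$. Thus $S$ is contained in a block. \qed

\begin{cor}\label{cor:irreducible}
If $\Omega$ contains a properly embedded simplex of dimension at least $2$, then it is irreducible and non-symmetric.
\end{cor}

\begin{proof}
The set $\Omega$ is a periodic slice of itself and is not covered by the blocks, so it is not higher-rank. It is not an ellipsoid, as its boundary contains a segment.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:open}}\label{sec:proofs}

Let $(\varepsilon_0,\dots,\varepsilon_d)$ be the canonical basis of $V$.

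\subsection{Proof of Theorem~\ref{thm:main}}

Choose a right-angled hexagon $\Pi$ in the hyperbolic plane defined by $\R\varepsilon_0\oplus\R\varepsilon_1\oplus\R\varepsilon_2$, whose successive inward normals $\nu_1,\dots,\nu_6$ belong to $L$. To obtain one, start from any right-angled hexagon, perturb three alternate sides so that they are defined over $\Q(\sqrt5)$, take their common perpendiculars, and clear denominators. Consecutive normals are orthogonal, and the other pairs are ultraparallel.

Set $e_1=\varepsilon_3$ and $e_2=\varepsilon_4$, with $i(s)=1$ for odd $s$ and $i(s)=2$ for even $s$. Propositions~\ref{prop:polyhedra} and \ref{prop:convex} give a convex set $\Omega=\PR(C)$ divided by a group $\Gamma$.

Normalise the developing map so that it is the inclusion into $V$ on a lift of the base sheet. Then $C$ contains every point of $P$ which is on no acute corner, and in particular the relative interior of $\Pi$. The charts of the local models also restrict to the inclusion on the base sheet. So the corner along the $s$-th side of $\Pi$ gives a meridian $g_s\in\Gamma$ which acts as in Lemma~\ref{lem:sector} on
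\[F_s=\R\nu_s\oplus\R e_{i(s)},\]
and trivially on $F_s^\perp$. We use the notation $v_s,u_s,x_s,y_s$ of Lemma~\ref{lem:meridian}, with $s\in\Z/6\Z$. Thus $v_s$ and $u_s$ span $F_s$, and $x_s$ vanishes on $F_s^\perp$. Let
\[T=\PR(\R_{>0}v_1+\R_{>0}v_3+\R_{>0}v_5).\]

{\bf First step:} The set $T$ is a properly embedded triangle.

Suppose that a positive combination of $v_1,v_3,v_5$ lies in $\partial C$. Then a non-zero linear form, non-negative on $C$, vanishes at these three vectors. By Lemma~\ref{lem:meridian}(2), it vanishes on $F_1+F_3+F_5$. The vectors $\nu_1,\nu_3,\nu_5$ are independent, since $\nu_2$ is orthogonal to the independent vectors $\nu_1,\nu_3$ but not to $\nu_5$. So the form vanishes on $\Pi$, which meets $C$. This is absurd, and therefore $T\subset\Omega$.

The plane $F_s$ is orthogonal to $F_{s-1}$ and $F_{s+1}$. Hence, for even $s$, the form $x_s$ vanishes at $v_{s-1}$ and $v_{s+1}$. It is positive on $C$, so $x_s(v_{s+3})>0$. Thus $v_1,v_3,v_5$ are independent, and the three sides of $T$ lie in $\partial\Omega$. By Lemma~\ref{lem:meridian}(1), the vertices of $T$ are extremal in $\overline\Omega$.

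By Corollary~\ref{cor:irreducible}, the set $\Omega$ is irreducible and non-symmetric. In particular, $\Gamma$ has finite index in $\Aut(\Omega)$, and periodicity does not depend on the choice of dividing group.

{\bf Second step:} The stabiliser of $T$ in $\Gamma$ is trivial.

As $\Gamma$ is torsion-free, it is enough to consider an element $\gamma\in\Gamma$ fixing each vertex. Let $s$ be odd, write $\gamma v_s=cv_s$ with $c>0$, and pick $o\in C$ with $y_s(o)=0$. For $m\geq0$, there is $t_m\geq0$ such that
\[g_s^mo=o+t_mv_s\qquad\text{and}\qquad\gamma g_s^mo=\gamma o+ct_mv_s.\]
Choose $a>\max(c,c^{-1})$ such that $ao-\gamma o$ and $a\gamma o-o$ lie in $C$. By \eqref{eq:hilbert}, the two points above are at distance at most $\log a$. By properness, $g_s^{-m}\gamma g_s^m$ takes finitely many values, so $\gamma$ commutes with a positive power of $g_s$. It therefore preserves the lines $\R v_s$ and $\R u_s$, and the plane $F_s$.

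Consequently $\gamma$ preserves $F_1\cap F_3=\R e_1$. By Lemma~\ref{lem:sector}, the lines $\R v_s$, $\R u_s$ and $\R e_1$ are distinct, so $\gamma$ is a homothety on $F_s$. The ratio is the same for $s=1,3,5$, as these planes contain $e_1$. Hence $\gamma$ fixes $T$ pointwise, and $\gamma=1$. This proves (1).

{\bf Third step:} We prove (2) and (3).

If $T$ were contained in a block, then a meridian would fix its vertices by Lemma~\ref{lem:meridian}(4), contradicting the second step. So the union of the blocks, which is closed, meets $T$ in a locally finite union of segments. Proposition~\ref{prop:periodic} now gives (2).

If $T$ lies in a bounded neighbourhood of a slice $S$, then its vertices belong to $\overline S$ by Fact~\ref{fact:extremal}, and $T\subset S$. Thus (3) follows from (2).

{\bf Fourth step:} We prove (4).

Let $S\supset T$ be a properly embedded simplex. The vertices of $T$ are extremal, so they are vertices of $S$. The proper faces of $S$ lie in $\partial\Omega$, and hence $S=T$.

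Suppose that $d=4$ and that $\Omega$ contains a properly embedded tetrahedron. It has codimension $1$, so it is periodic by Bobb's theorem \cite{Bobb}, and $\Gamma$ contains $\Z^3$. Point stabilisers in $X$ have rank at most $2$. Those of rank $2$ occur only over the finitely many vertices of $Q$. If some element of $\Z^3$ translates a geodesic, then a subgroup of rank $2$ fixes this geodesic pointwise, which is impossible. Otherwise, three commuting generators each have a fixed point in the complete $\mathrm{CAT}(-1)$ space $X$. They then have a common fixed point, which is also impossible. \qed

\subsection{Proof of Theorem~\ref{thm:open}}

For $1\leq s\leq k+1$, set $\nu_s=\varepsilon_s$, $e_s=\varepsilon_{k+1+s}$ and $i(s)=s$. Let $\Pi$ be a geodesic segment leaving the point $p\in\HH^d\cap\R\varepsilon_0$ in the direction $\nu_1+\dots+\nu_{k+1}$. Proposition~\ref{prop:polyhedra} gives an admissible pair with $k+1$ acute corners through $p$. Let $\Omega=\PR(C)$ be the associated divisible convex set, and take standard coordinates at a point $z\in C$ over $p$.

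Let $\xi=w+\sum_j(x_jv_j+y_ju_j)$ be any point of $C$. Apply large negative powers of all the meridians, and then of all the meridians but one. In the limit, we find that
\[w\in\overline C\qquad\text{and}\qquad\xi_j:=w+x_jv_j+y_ju_j\in\overline C\quad(1\leq j\leq k+1).\]
The sum of the $\xi_j$ is $\xi+kw$, which belongs to $C$. Moreover $x_i(\xi_j)=0$ for $i\neq j$, whereas $x_j(\xi_j)>0$. So the $\xi_j$ span a $k$-simplex which meets $\Omega$, and whose facets lie in the supporting hyperplanes $\{x_i=0\}$. This simplex is properly embedded and contains $[\xi+kw]$.

The map $\xi\mapsto\xi+kw$ is a linear automorphism of $V$. Hence these simplices cover a non-empty open subset of $\Omega$. Proposition~\ref{prop:periodic} and Corollary~\ref{cor:irreducible} give the remaining assertions. \qed

\end{document}
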